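\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\sgnvar}{\operatorname{sgnvar}}

\title[A Short Proof of Descartes' Rule for Circuits]
{A Short Proof of the Optimal \\ Descartes' Rule of Signs for Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Bihan, Dickenstein and Forsg{\aa}rd found the optimal rule of signs for the
positive solutions of $n$ equations in $n$ variables with $n+2$ monomials.
We deduce their bound, multiplicities included, from one elementary identity and
Rolle's theorem, without Wronskians or total positivity. We also read off its
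sharpness from the graph of a piecewise linear function of one variable.
\end{abstract}

\maketitle

\section{Introduction}

For a finite real sequence $c$, let $\sgnvar(c)$ be the number of sign changes
that remain once its zero terms are deleted. By Descartes' rule, a nonzero
polynomial in one variable with coefficient sequence $c$ has at most $\sgnvar(c)$
positive roots, and a few lines based on Rolle's theorem suffice to prove this.
Our purpose is to give an equally elementary proof of the corresponding rule for
circuits.

Let $\A=\{a_0,\dots,a_{n+1}\}$ be a set of $n+2$ points which affinely span
$\R^n$, and let $C=(c_{i,j})\in\R^{n\times(n+2)}$ have rank $n$. We write
$n_\A(C)$ for the sum of the multiplicities of the solutions $x\in\R^n_{>0}$ of
\begin{equation}\label{E:system}
f_i(x)=\sum_{j=0}^{n+1}c_{i,j}\,x^{a_j}=0,\qquad i=1,\dots,n.
\end{equation}
As usual, the multiplicity of $x$ is the dimension of the quotient of the ring
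of analytic germs at $x$ by the ideal $(f_1,\dots,f_n)$.

Let $A$ be the matrix with columns $(1,a_j)$, and let $A(j)$ be $A$ without its
column of index $j$. The kernel of $A$ is spanned by the vector $b$ with entries
$b_j=(-1)^j\det A(j)$. Thus
\begin{equation}\label{E:b}
b\neq0,\qquad \sum_j b_j=0,\qquad \sum_j b_ja_j=0.
\end{equation}
The set $\A$ is a \emph{circuit} when no $b_j$ vanishes.

Suppose for the moment that \eqref{E:system} has a positive solution and that no
maximal minor of $C$ is zero. The signs of these minors then determine an order
on the indices, and we number $\A$ accordingly. Theorem~2.9 in~\cite{BD} bounds
$n_\A(C)$ by $\sgnvar(b)$. Bihan, Dickenstein and Forsg{\aa}rd
\cite[Theorem~2.4]{BDF} improved this to
\begin{equation}\label{E:uniform}
n_\A(C)\le 1+\sgnvar(b_0,\ b_0+b_1,\ \dots,\ b_0+\dots+b_n).
\end{equation}
Their theorem also allows vanishing minors. We recall its full statement as
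Theorem~\ref{thm:main} and prove it in Section~\ref{sec:bound}.

The proof in \cite{BDF} uses Gale duality \cite{BS} to pass to one equation
$G(y)=0$ on an interval. It then shows that the rational functions occurring in
$G'$ obey Descartes' rule, by determining the signs of all their Wronskians.
M\"uller and Regensburger \cite{MR} revisit the bound in convenient coordinates,
again through Descartes' rule for such a family of functions. Bihan has recently
refined the bound by a Budan--Fourier theorem for Wronskians \cite{B2}, and has
used it as the first step of a recursion for systems with more
monomials~\cite{B1}.

We keep the reduction to $G$, which we prove in full, and replace the rest by the
following observation. If $m$ is the sign variation in \eqref{E:uniform}, there
is an explicit polynomial $Q$ of degree at most $m$ such that
\begin{center}
\emph{the derivative of order $m+1$ of $QG$ has no zero,}
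\end{center}
because it is the integral of a function of constant sign; see \eqref{E:key}.
Hence $G$ has at most $m+1$ zeros.

The ingredients have a history. Our coordinates are essentially those of
\cite{MR}. Summation by parts is applied to $G$ in \cite{BDF}, and the use of
partial sums in rules of signs goes back to Laguerre~\cite{L}. That the Cauchy
kernel diminishes variation is classical~\cite{K}. Multiplying by a polynomial
which vanishes at the sign changes of a density is a standard device in the theory
of orthogonal polynomials and Cauchy transforms; see for instance
\cite[\S 2]{FL}. We use no result from these sources. What we believe to be new is
their combination into a direct proof of the rule for circuits.

The second main result of \cite{BDF}, Theorem~3.4 there, says that the bound is
attained by Viro systems and interprets the partial sums as volumes of mixed cells.
Section~\ref{sec:sharp} contains a short proof of this result as well.
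Throughout, the exponents may be real and $\A$ need not be a circuit.

\section{The rule of signs for circuits}\label{sec:bound}

Put $[s]=\{0,\dots,s-1\}$. The monomials $x^{a_j}$ of a positive solution form a
positive vector annihilated by $C$, so there is nothing to count unless
\begin{equation}\label{E:nonempty}
\ker C\cap\R^{n+2}_{>0}\neq\emptyset.
\end{equation}
A basis $u,w$ of $\ker C$ gives the \emph{Gale dual vectors} $P_j=(u_j,w_j)$,
$j\in[n+2]$. Condition \eqref{E:nonempty} places them in an open half-plane.

\begin{definition}\label{def:mu}
Group the indices $j$ according to the ray spanned by $P_j$, and list the groups
$K_0,\dots,K_{k-1}$ in the angular order of their rays, in either direction. We
call this an \emph{ordered partition for $C$}. To any ordered partition
$K_0,\dots,K_{k-1}$ of $[n+2]$ we attach the numbers
\[
\lambda_\ell=\sum_{j\in K_\ell}b_j,\qquad
\mu_\ell=\lambda_0+\dots+\lambda_\ell,\qquad \ell\in[k],
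\]
and the sequence $\mu=(\mu_0,\dots,\mu_{k-1})$. By \eqref{E:b}, $\mu_{k-1}=0$.
\end{definition}

A change of basis of $\ker C$ can only reverse the angular order. An ordered
partition for $C$ carries the same information as the classes and the strict
ordering of \cite[Definition~2.1]{BDF}.

\begin{thm}[{\cite[Theorem~2.4]{BDF}}]\label{thm:main}
Let $C$ have rank $n$ and satisfy \eqref{E:nonempty}, and let $\mu$ be attached to
an ordered partition for $C$. Whenever $n_\A(C)$ is finite,
\[
n_\A(C)\le 1+\sgnvar(\mu).
\]
Moreover, $n_\A(C)$ is finite if $\mu\ne0$.
\end{thm}

\begin{example}\label{ex:trapezoid}
Let $\A=\{(0,0),(0,1),(1,1),(2,0)\}$, so that $b$ is proportional to
$(1,-2,2,-1)$, and consider the system
\[
2-3x_2+x_1x_2=0,\qquad 3-4x_2+x_1^2=0.
\]
We may take $u=(1,1,1,1)$ and $w=(0,1,3,4)$. Then $K_\ell=\{\ell\}$, the sequence
$\mu$ is proportional to $(1,-1,1,0)$, and the bound is $3$. Eliminating $x_2$
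gives $(x_1-1)^3=0$, so it is attained by one triple solution.
\end{example}

We need one lemma, which is Gale duality \cite{BS} for $n+2$ monomials.

\begin{lemma}\label{lem:Gale}
There are real numbers $c$ and $t_0<\dots<t_{k-1}$ such that the positive
solutions of \eqref{E:system} correspond bijectively, with the same
multiplicities, to the zeros of
\[
G(y)=c+\sum_{\ell\in[k]}\lambda_\ell\log(1-t_\ell y)
\]
in the interval $\Delta=\{y\in\R : 1-t_\ell y>0\text{ for all }\ell\}$.
\end{lemma}

\begin{proof}
Inside $U=\{z\in\R^{n+2}_{>0}:z_0=1\}$, consider
\[
X=\Big\{z\in U:\sum_j b_j\log z_j=0\Big\}\quad\text{and}\quad
L=\{z\in U: Cz=0\}.
\]
The map $x\mapsto(x^{a_j-a_0})_j$ is an analytic isomorphism from $\R^n_{>0}$ onto
$X$. Indeed, in logarithmic coordinates it is an injective linear map from $\R^n$
to the space $\{\zeta : \zeta_0=0,\ \sum_j b_j\zeta_j=0\}$, which has dimension
$n$. It turns the equations $Cz=0$ into $x^{-a_0}f_i(x)=0$.

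Choose a basis $u,w$ of $\ker C$ with $u\in L$ and $w_0=0$. The slope $w_j/u_j$ of
$P_j$ has a constant value $t_\ell$ on $K_\ell$, and $t_0<\dots<t_{k-1}$ after
replacing $w$ by $-w$ if necessary. The map $y\mapsto u-yw$ parametrizes $L$ by
$\Delta$. It turns $\sum_j b_j\log z_j$ into $G(y)$, with $c=\sum_j b_j\log u_j$.

So both sets of solutions are identified with $X\cap L$. Both multiplicities at a
point of $X\cap L$ equal the dimension of the ring of analytic germs on $U$ at that
point modulo the equations of $X$ and of $L$. Dividing first by the equation of
$X$ gives the local algebra of \eqref{E:system}, and dividing first by those of $L$
gives the local algebra of~$G$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
If $\mu=0$, then $G$ is constant and $n_\A(C)$ is zero or infinite. Assume that
$\mu\neq0$, and put $m=\sgnvar(\mu)$.

Let $M$ be the step function equal to $\mu_\ell$ on $(t_\ell,t_{\ell+1})$. For
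$y\in\Delta$ we have $1-ty>0$ for all $t\in[t_0,t_{k-1}]$, and summation by parts
gives
\begin{equation}\label{E:integral}
G(y)=c+\sum_{\ell=0}^{k-2}\mu_\ell\log\frac{1-t_\ell y}{1-t_{\ell+1}y}
=c+\int_{t_0}^{t_{k-1}}\frac{y}{1-ty}\,M(t)\,dt.
\end{equation}
Choose points $\tau_1<\dots<\tau_m$, one at each sign change of $M$, and set
\[
q(t)=\prod_{s=1}^m(t-\tau_s),\qquad Q(y)=\prod_{s=1}^m(1-\tau_sy).
\]
Then $qM$ does not change sign, and it is nonzero on some interval.

Fix $t\neq0$ and divide the polynomial $yQ(y)$ by $1-ty$. The remainder is its
value at $y=1/t$, so
\[
\frac{yQ(y)}{1-ty}
=\big(\text{a polynomial in $y$ of degree at most $m$}\big)
+\frac{q(t)}{t^{m+1}\,(1-ty)}.
\]
The derivative of order $m+1$ of this function of $y$ is
$(m+1)!\,q(t)/(1-ty)^{m+2}$, and that of $cQ$ is zero. Multiplying
\eqref{E:integral} by $Q$ and differentiating under the integral sign, we get
\begin{equation}\label{E:key}
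(QG)^{(m+1)}(y)=(m+1)!\int_{t_0}^{t_{k-1}}\frac{q(t)\,M(t)}{(1-ty)^{m+2}}\,dt
\neq0\qquad\text{for all }y\in\Delta.
\end{equation}
By Rolle's theorem, $QG$ has at most $m+1$ zeros in $\Delta$, counted with
multiplicity. The same is then true of $G$, and Lemma~\ref{lem:Gale} gives
$n_\A(C)\le m+1$.
\end{proof}

\subsection{Comparison with the proof in \cite{BDF}}
After Gale duality and summation by parts, the argument of \cite{BDF} has three
steps before Rolle's theorem is applied. The first is the characterization of
Descartes systems by their Wronskians, quoted from
\cite[Part~V, items 87 and 90]{PS}. The second is a lemma of Fekete type, which
reduces the question to consecutive indices and is proved by a double induction
from a determinantal identity. The third is the evaluation of the remaining
Wronskians as Vandermonde determinants. Above, one division by $1-ty$ takes the
place of all three.

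\begin{example}[Example~\ref{ex:trapezoid}, continued]
With $b$ scaled to $(1,-2,2,-1)$, we have
$G(y)=-2\log(1-y)+2\log(1-3y)-\log(1-4y)$ on $\Delta=(-\infty,1/4)$. The function
$M$ takes the values $1,-1,1$ on $(0,1),(1,3),(3,4)$, and \eqref{E:key} reads
\[
\frac{d^3}{dy^3}\Big((1-y)(1-3y)\,G(y)\Big)
=6\int_0^4\frac{|(t-1)(t-3)|}{(1-ty)^4}\,dt>0.
\]
\end{example}

\section{Sharpness of the bound and mixed cells}\label{sec:sharp}

We now prove that Theorem~\ref{thm:main} is sharp for every ordered partition with
$\mu\neq0$. This condition is implicit in \cite[Theorem~3.4]{BDF}, and it is
necessary, since otherwise $n_\A(C)$ is zero or infinite. We use systems of
binomials and trinomials of the same shape as those in \cite{BDF}, whose
construction builds on El Hilany's work \cite{H}. The underlying idea is Viro's
method~\cite{Stu}, but here the intermediate value theorem is all that it requires.

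\subsection{Viro systems and decorated cells}
Two matrices $C,H\in\R^{n\times(n+2)}$ define a \emph{Viro system}, with
coefficient matrix $C_\varepsilon=(c_{i,j}\,\varepsilon^{H_{i,j}})$ for
$\varepsilon>0$. A vector $\xi\in\R^n$ gives each nonzero term
$c_{i,j}\,\varepsilon^{H_{i,j}}x^{a_j}$ the \emph{weight}
$H_{i,j}+\langle\xi,a_j\rangle$, and it \emph{selects} the terms of least weight in
each equation. Let $\sigma_i$ be the convex hull of the exponents selected in the
$i$th equation. As $\xi$ varies, the sums $\sigma_1+\dots+\sigma_n$ run through the
cells of the associated regular mixed subdivision. An $n$-dimensional cell is a
\emph{positively decorated mixed cell} if in each equation exactly two terms are
selected and they have opposite signs.

If $\mu\ne0$ and $\sgnvar(\mu)=m$, the nonzero terms of $\mu$ form $m+1$ maximal
runs of constant sign. We denote by $\ell_0<\dots<\ell_m$ the indices of the first
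terms of these runs.

\subsection{Statement and proof of Theorem~\ref{thm:sharp}}

\begin{thm}[{\cite[Theorem~3.4]{BDF}}]\label{thm:sharp}
Let $K_0,\dots,K_{k-1}$ be an ordered partition of $[n+2]$ with $\mu\neq0$, and
put $m=\sgnvar(\mu)$. There is a Viro system with the following properties.
\begin{enumerate}
\item For $0<\varepsilon<1$, the matrix $C_\varepsilon$ has rank $n$ and satisfies
\eqref{E:nonempty}, and $K_0,\dots,K_{k-1}$ is an ordered partition for it.
\item For all small $\varepsilon>0$ we have $n_\A(C_\varepsilon)=m+1$, and the
positive solutions are simple.
\item There are exactly $m+1$ positively decorated mixed cells, and their Euclidean
volumes are $|\mu_{\ell_0}|,\dots,|\mu_{\ell_m}|$. When $m=n$, these add up to
$n!\vol(\conv\A)$.
\end{enumerate}
\end{thm}

\begin{proof}
Note that $k\ge2$. After renumbering and translating $\A$, and changing the sign of
$b$ if necessary, we may assume that $0\in K_0$, $n+1\in K_{k-1}$, $a_0=0$ and
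$\mu_{\ell_0}>0$. Write $\ell(j)=\ell$ for $j\in K_\ell$. Given
$0=h_0<h_1<\dots<h_{k-1}$, define
\[
\begin{array}{lll}
p_0(y)=1,\quad & p_\ell(y)=\varepsilon^{h_\ell}+y, & p_{k-1}(y)=y,\\[2pt]
\phi_0(v)=0, & \phi_\ell(v)=\min(h_\ell,v),\quad & \phi_{k-1}(v)=v,
\end{array}
\]
where $0<\ell<k-1$ in the middle column. For every $\ell\in[k]$ and $v\in\R$, we
have $\log_\varepsilon p_\ell(\varepsilon^v)\to\phi_\ell(v)$ as $\varepsilon\to0$.
The piecewise linear function
\[
T(v)=1+\sum_{\ell\in[k]}\lambda_\ell\,\phi_\ell(v)
\]
satisfies $T(0)=1$ and has slope $\sum_{i>\ell}\lambda_i=-\mu_\ell$ on
$I_\ell=(h_\ell,h_{\ell+1})$.

We choose the $h_\ell$ by drawing the graph of $T$ from left to right. It is
horizontal until we reach $I_{\ell_0}$. On each $I_{\ell_s}$ it heads towards the
axis, and we make this interval long enough for the graph to cross the axis. On
the following intervals, up to $I_{\ell_{s+1}}$ or to the end, it is horizontal or
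moves away from the axis, and we give these intervals length $1$. Outside
$[h_0,h_{k-1}]$ the first and last pieces are prolonged linearly, which creates no
further zero. So $T$ has exactly $m+1$ real zeros, one in each $I_{\ell_s}$, and
it has opposite signs at the two ends of $I_{\ell_s}$.

Pick $g\in\R^{n+2}$ with $g_0=0$ and $\sum_j b_jg_j=-1$, and consider the Viro
system
\begin{equation}\label{E:Viro}
\varepsilon^{g_j}x^{a_j}
-p_{\ell(j)}\big(\varepsilon^{g_{n+1}}x^{a_{n+1}}\big)=0,\qquad j=1,\dots,n.
\end{equation}

(1) The columns $1,\dots,n$ of $C_\varepsilon$ form an invertible diagonal matrix.
The kernel of $C_\varepsilon$ is spanned by the vectors
$z(y)=(\varepsilon^{-g_j}p_{\ell(j)}(y))_j$, which are positive for $y>0$. We may
thus take for $P_j$ a positive multiple of the coefficient vector of $p_{\ell(j)}$.
These coefficient vectors are
\[
(1,0),\ (\varepsilon^{h_1},1),\ \dots,\ (\varepsilon^{h_{k-2}},1),\ (0,1),
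\]
and they are in strict angular order when $0<\varepsilon<1$.

(2) By the proof of Lemma~\ref{lem:Gale}, $z(\varepsilon^v)$ is the vector of
monomials of a positive solution exactly when it lies on $X$, that is, when
\[
1+\sum_{\ell\in[k]}\lambda_\ell\log_\varepsilon p_\ell(\varepsilon^v)=0.
\]
The left side is continuous in $v$ and tends to $T(v)$ as $\varepsilon\to0$. For
small $\varepsilon$ it therefore has a zero in each $I_{\ell_s}$. This gives $m+1$
distinct positive solutions. By Theorem~\ref{thm:main}, they are simple and there
are no others.

(3) Put $\zeta_j=g_j+\langle\xi,a_j\rangle$ and $v=\zeta_{n+1}$. The map
$\xi\mapsto\zeta$ is a bijection from $\R^n$ onto
$\{\zeta:\zeta_0=0,\ 1+\sum_j b_j\zeta_j=0\}$. In the $j$th equation of
\eqref{E:Viro}, the only positive term has weight $\zeta_j$, and the least weight
of a negative term is $\phi_{\ell(j)}(v)$. Hence $\xi$ selects exactly two terms, of
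opposite signs, in every equation if and only if
\[
\zeta_j=\phi_{\ell(j)}(v)\ \text{ for all }j
\qquad\text{and}\qquad v\notin\{h_1,\dots,h_{k-2}\}.
\]
For such a vector $\zeta$, the condition $1+\sum_j b_j\zeta_j=0$ reads $T(v)=0$.
So there are exactly $m+1$ such $\xi$. With $J=K_0\cup\dots\cup K_{\ell_s}$, the
zero of $T$ in $I_{\ell_s}$ gives the cell
\[
Z_s=\sum_{j\in J,\ j\neq0}[a_0,a_j]\ +\sum_{j\notin J,\ j\neq n+1}[a_{n+1},a_j].
\]

To find its volume, add the indicator vector of $J$ to $A$ as a new row. Expanding
along this row gives the determinant $\pm\sum_{j\in J}b_j=\pm\mu_{\ell_s}$. Now
subtract column $0$ from the other columns in $J$, and column $n+1$ from the other
columns outside $J$. This shows that the same determinant is, up to sign, that of
the $n$ edge vectors of $Z_s$. Thus $\vol(Z_s)=|\mu_{\ell_s}|$, and in particular
$Z_s$ has dimension $n$.

Finally, let $m=n$. Then $k=n+2$, and $\mu_0,\dots,\mu_n$ are nonzero and alternate
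in sign. So $|\lambda_\ell|=|\mu_{\ell-1}|+|\mu_\ell|>0$ for all $\ell$, where
$\mu_{-1}=0$. Therefore $\A$ is a circuit and
\[
\sum_\ell|\mu_\ell|=\frac12\sum_j|b_j|=\sum_{b_j>0}b_j.
\]
The last sum is $n!\vol(\conv\A)$, because the simplices
$\conv(\A\setminus\{a_j\})$ with $b_j>0$ have volumes $b_j/n!$ and triangulate
$\conv\A$ \cite[Chapter~7, Proposition~1.2]{GKZ}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B1} F. Bihan,
\emph{Descartes' rule of signs for polynomial systems},
arXiv:2610.06435 (2026).

\bibitem{B2} F. Bihan,
\emph{Budan--Fourier theorem for circuit polynomial systems},
arXiv:2611.12613 (2026).

\bibitem{BD} F. Bihan and A. Dickenstein,
\emph{Descartes' rule of signs for polynomial systems supported on circuits},
Int. Math. Res. Not. IMRN (2017), no.~22, 6867--6893.

\bibitem{BDF} F. Bihan, A. Dickenstein and J. Forsg{\aa}rd,
\emph{Optimal Descartes' rule of signs for systems supported on circuits},
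Math. Ann. \textbf{381} (2021), 1283--1307; arXiv:2010.09165.

\bibitem{BS} F. Bihan and F. Sottile,
\emph{New fewnomial upper bounds from Gale dual polynomial systems},
Mosc. Math. J. \textbf{7} (2007), no.~3, 387--407.

\bibitem{H} B. El Hilany,
\emph{Characterization of circuits supporting polynomial systems with the maximal
number of positive solutions},
Discrete Comput. Geom. \textbf{58} (2017), no.~2, 355--370.

\bibitem{FL} U. Fidalgo Prieto and G. L\'opez Lagomasino,
\emph{Nikishin systems are perfect},
Constr. Approx. \textbf{34} (2011), 297--356; arXiv:1001.0554.

\bibitem{GKZ} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky,
\emph{Discriminants, resultants, and multidimensional determinants},
Birkh\"auser, Boston, 1994.

\bibitem{K} S. Karlin,
\emph{Total positivity, Vol.~I},
Stanford University Press, Stanford, 1968.

\bibitem{L} E. Laguerre,
\emph{M\'emoire sur la th\'eorie des \'equations num\'eriques},
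J. Math. Pures Appl. (3) \textbf{9} (1883), 99--146.

\bibitem{MR} S. M\"uller and G. Regensburger,
\emph{Parametrized systems of generalized polynomial equations: first applications
to fewnomials}, arXiv:2304.05273 (2023).

\bibitem{PS} G. P\'olya and G. Szeg\H{o},
\emph{Problems and theorems in analysis, Vol.~II},
Springer, New York, 1976.

\bibitem{Stu} B. Sturmfels,
\emph{Viro's theorem for complete intersections},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{21} (1994), no.~3, 377--386.

\end{thebibliography}

\end{document}
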